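\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, xcolor, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wo}{w_\circ}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{Subword complexes of large rank admit no tower of fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Bergeron, C.~Ceballos and J.-P.~Labb\'e realized all spherical subword complexes of type~$A_3$ as complete fans, using a single infinite sequence of Gale vectors. We prove that no such sequence exists for any irreducible finite Coxeter group of large enough rank. In particular, for large~$r$, the multiassociahedra~$\Delta_{2k+r+1,k}$ cannot be realized by fans, let alone by polytopes, in such a way that the realization for each~$k$ is induced by the one for~$k+1$. The proof reduces the problem to a statement on flags, and then to a dichotomy for matroids. It leaves open the existence of unrelated fans for separate values of~$k$.
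\end{abstract}

\maketitle

\section*{Introduction}

\para{Context}
A combinatorial sphere is usually realized in two steps: one first embeds it as a complete fan, and then shows that this fan is the normal fan of a polytope. For lattice quotients of the weak order, the first step is due to N.~Reading~\cite{Reading}. The second was carried out in type~$A$ by V.~Pilaud and F.~Santos~\cite{PSquot}, and in types~$A$ and~$B$ by A.~Padrol, V.~Pilaud and J.~Ritter~\cite{PPR}, who obtain all quotientopes from one fixed stock of Minkowski summands. Among these quotientopes are the brick polytopes of the $k$-twist congruences~\cite{PSbrick, Pilaud}. Their vertices record only some of the facets of a much larger sphere, the \defn{multiassociahedron}~$\Delta_{n,k}$, whose facets are the $k$-triangulations of a convex $n$-gon.

Multiassociahedra are \defn{subword complexes} of type~$A_{n-2k-1}$~\cite{PP, Stump}, and they have analogues in all finite Coxeter groups~\cite{CLS}. J.~Jonsson conjectured that they are polytopal~\cite{Jonsson}, and A.~Knutson and E.~Miller asked the same for all spherical subword complexes~\cite[Qu.~6.4]{KM}. For these spheres even the first step is a problem, and it is the subject of this paper.

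\para{Towers of fans}
Fix a finite Coxeter group, and let~$N$ be the length of its longest element~$\wo$. A fan realizing the subword complex of a word~$Q$ is encoded by \defn{Gale vectors} in~$\R^N$, one for each letter of~$Q$. As~$N$ does not depend on~$Q$, one can hope to treat all words at once with a single infinite sequence of Gale vectors. Geometrically, such a sequence is a \defn{tower}: a sequence of fans realizing longer and longer words, in which each fan is induced by the next one on a link (Definition~\ref{def:tower}).

The fans of N.~Bergeron, C.~Ceballos and J.-P.~Labb\'e in type~$A_3$ form a tower~\cite{BCL}. These authors express the hope that their method will lead to fans for all subword complexes, and J.-P.~Labb\'e developed a general framework based on polynomial curves of Gale vectors~\cite{Labbe}. Our main result is that in large rank no choice of vectors produces a tower. Call a set of positions \defn{sorting} if it spells a reduced word for~$\wo$.

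\begin{theorem}[see Section~\ref{subsec:end}]
\label{thm:main}
There is an integer~$n_0$ with the following property. Let~$(W,S)$ be a finite Coxeter system with a standard parabolic subgroup of type~$A_{n_0}$, and let~$Q$ be an infinite word in which each generator occurs infinitely often. For any sequence~$\gamma_1, \gamma_2, \dots$ in~$\R^N$, there are a non-zero linear functional~$\varphi$ and two sorting sets~$A, B$ such that
\[
\varphi(\gamma_j) \ge 0 \text{ for all } j \in A
\qquad\text{and}\qquad
\varphi(\gamma_j) \le 0 \text{ for all } j \in B.
\]
Consequently, $Q$ has no tower of fans.
\end{theorem}

The theorem applies to every irreducible finite Coxeter group of large enough rank. For~$r \ge n_0$, it rules out towers for the multiassociahedra~$(\Delta_{2k+r+1,k})_{k \ge 1}$, and hence also any sequence of simple polytopes dual to them in which each is the corresponding face of the next. It also has a consequence for a single complex.

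\begin{corollary}[see Section~\ref{subsec:end}]
\label{coro:curves}
Let~$W$ be as in Theorem~\ref{thm:main} and let~$c$ be a Coxeter word. For arbitrary maps~$\gamma_s : \R \to \R^N$, $s \in S$, there are~$t_1 < \dots < t_{2N}$ such that the vectors~$\gamma_s(t_i)$ are not the Gale vectors of a fan realizing the subword complex of~$c^{2N}$.
\end{corollary}

We stress what is not proved. We do not show that any individual subword complex has no fan realization. Realization spaces are not compact, so the existence of a fan for each~$k$ does not formally give a tower. Also, $n_0$ is enormous and our proof gives no explicit value.

\para{Flags and histories}
After passing to subsequences, the Gale vectors of each generator converge to a flag. Small successive perturbations of a functional then produce a sequence of sign patterns on the generators, which we call a \defn{history}. We look for a history whose positive part and negative part both contain a reduced word for~$\wo$. Spending one dimension always gives one letter to both signs, and this yields~$N-1$ letters. The whole difficulty is to gain one more.

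\begin{theorem}[see Section~\ref{subsec:end}]
\label{thm:flags}
There is an integer~$r$ such that, for any~$r$ complete flags in dimension~$\binom{r+1}{2}$, some history supplies the longest element of type~$A_r$ to both signs.
\end{theorem}

\para{Bottlenecks and splittings}
We gain letters in two opposite situations. In a \defn{bottleneck}, three commuting generators are about to use the same line, and one dimension gives two letters. In a \defn{splitting}, adjacent generators use independent subspaces, and two dimensions give three letters half of the time. In both cases we cannot tell in advance which letters will be gained, and this uncertainty costs a number of dimensions linear in the rank. We overcome this cost by a reduced word that accommodates a superlinear number of gains. Finally, a matroid argument shows that one of the two situations can always be reached.

\para{Earlier work}
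Besides~\cite{BCL}, fans for small multiassociahedra were found in~\cite{Manneville, CS}, and polytopal realizations of double root free subword complexes in~\cite{BGS, Li}. The closest negative result is due to L.~Crespo Ruiz and F.~Santos~\cite{CS}: for~$k \ge 3$ and~$n \ge 2k+6$, cofactor rigidity matrices of points in convex position never realize~$\Delta_{n,k}$ as a fan. Their obstruction appears in much smaller rank than ours, but concerns one specific family of vectors. The use of Gale duality for subword complexes comes from~\cite{BCL}. Passing to rapidly converging subsequences is a standard idea, see~\cite{BLN, Por}. The word of Lemma~\ref{lem:scaffold} is in the spirit of the recursive construction of~\cite{PachSharir}.

\section{Preliminaries}

\subsection{Subword complexes and Gale vectors}

Let~$(W,S)$ be a finite Coxeter system. Since~$\wo$ is an involution, a sorting set spells a reduced word for~$\wo$ whether it is read from left to right or from right to left. Let~$Q$ be a word of length~$m$ with a sorting set. The \defn{subword complex}~$\Delta(Q)$ is the simplicial complex whose facets are the complements of the sorting sets. It is a sphere of dimension~$m-N-1$~\cite{KM}. In type~$A_r$, the multiassociahedron~$\Delta_{2k+r+1,k}$ is~$\Delta(c^k \wo(c))$, where~$c$ is a Coxeter word and~$\wo(c)$ is the $c$-sorting word of~$\wo$~\cite{PP, Stump, CLS}.

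A \defn{fan realization} of~$\Delta(Q)$ is a family~$\rho_1, \dots, \rho_m \in \R^{m-N}$ such that the vectors of each face are linearly independent and~$\cone(F) \cap \cone(F') = \cone(F \cap F')$ for all faces~$F, F'$. \defn{Gale vectors} for it are vectors~$\gamma_1, \dots, \gamma_m \in \R^N$ such that~$\varphi \mapsto (\varphi(\gamma_j))_j$ is a bijection from the linear functionals on~$\R^N$ to the linear dependences among the~$\rho_j$. They are unique up to a linear automorphism of~$\R^N$.

For any family~$(\gamma_j)$ in~$\R^N$ indexed by the positions of a word, an \defn{overlap} is a non-zero functional that is non-negative on one sorting set and non-positive on one sorting set. The two sets may coincide. So if there is no overlap, every sorting set indexes a basis of~$\R^N$.

\begin{lemma}
\label{lem:gale}
The Gale vectors of a fan realization have no overlap.
\end{lemma}

\begin{proof}
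Let~$\varphi$ be an overlap. The sets~$P = \{j \mid \varphi(\gamma_j) > 0\}$ and~$M = \{j \mid \varphi(\gamma_j) < 0\}$ each avoid a sorting set, so they are disjoint faces. The vector~$\sum_{j \in P} \varphi(\gamma_j) \rho_j = -\sum_{j \in M} \varphi(\gamma_j) \rho_j$ lies in~$\cone(P) \cap \cone(M) = \{0\}$. As faces are independent, $P = M = \varnothing$, and thus~$\varphi = 0$.
\end{proof}

\subsection{Towers}

Let~$Q$ be an infinite word in which each generator occurs infinitely often, and let~$Q_m$ be its prefix of length~$m$. We only consider prefixes with two disjoint sorting sets, so that all positions are vertices. For~$m < m'$, the complex~$\Delta(Q_m)$ is the link of the face~$\{m+1, \dots, m'\}$ in~$\Delta(Q_{m'})$. A fan realization of~$\Delta(Q_{m'})$ thus \defn{induces} one of~$\Delta(Q_m)$, by projection along the span of this face.

\begin{definition}
\label{def:tower}
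A \defn{tower of fans} for~$Q$ is a sequence of fan realizations of~$\Delta(Q_{m_1}), \Delta(Q_{m_2}), \dots$, with~$m_1 < m_2 < \cdots$, each linearly isomorphic to the one induced by the next.
\end{definition}

For multiassociahedra, one applies this definition to the reversed words of~$c^k \wo(c)$.

\begin{lemma}
\label{lem:tower}
A tower of fans yields an infinite sequence~$\gamma_1, \gamma_2, \dots$ in~$\R^N$ with no overlap.
\end{lemma}

\begin{proof}
The dependences among the projections of~$\rho_1, \dots, \rho_m$ are the restrictions of the dependences among~$\rho_1, \dots, \rho_{m'}$. This restriction is injective, since~$\rho_{m+1}, \dots, \rho_{m'}$ are independent. Hence the first~$m$ Gale vectors of a realization are Gale vectors of the induced one. By uniqueness, we can choose the Gale vectors of each member of the tower so that they extend the previous ones. An overlap involves finitely many positions, so Lemma~\ref{lem:gale} applies.
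\end{proof}

\subsection{A reduced word with many free blocks}

In type~$A$, we write permutations as sequences of \defn{entries}, and we call the generators \defn{rows}. The row~$s$ exchanges the entries in positions~$s$ and~$s+1$. It is an \defn{ascent} if these entries are increasing. A word is reduced if and only if each letter is an ascent when it is applied. The rows of an interval of positions are those which exchange two of its positions.

\begin{lemma}
\label{lem:scaffold}
Cut an interval of~$q^\Lambda$ positions into~$m = q^{\Lambda-1}$ consecutive \defn{blocks} of~$q$ positions. There are words~$h_1, \dots, h_\Lambda$ in the rows of this interval such that
\[
h_1 \, g_{1,1} \cdots g_{1,m} \; h_2 \, g_{2,1} \cdots g_{2,m} \; \cdots \; h_\Lambda \, g_{\Lambda,1} \cdots g_{\Lambda,m}
\]
is reduced for every choice of reduced words~$g_{j,b}$ in the rows of the $b$th block. In particular, the entries of the $b$th block are increasing just before each~$g_{j,b}$.
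\end{lemma}

\begin{proof}
Cut the interval into consecutive $j$-groups of~$q^j$ positions. Each $j$-group consists of~$q$ consecutive $(j-1)$-groups. Let~$h_j$ be a reduced word for the permutation which, inside each $j$-group, sends the $i$th position of its $a$th $(j-1)$-group to its position number~$(i-1)q+a$.

Just before~$h_j$, every $(j-1)$-group still holds its initial set of entries. The word~$h_j$ only exchanges entries of distinct $(j-1)$-groups, and it exchanges each pair at most once. So all its letters are ascents, whatever the order inside the $(j-1)$-groups. After~$h_j$, each block holds one entry from each of the~$q$ groups, in increasing order. Hence the letters of the words~$g_{j,b}$ are ascents as well.
\end{proof}

We call this word a \defn{scaffold}, and the~$\Lambda m$ words~$g_{j,b}$ its \defn{gadgets}.

\section{Flag systems}

\subsection{Histories}

A \defn{flag system} of rank~$r$ is a real vector space~$E$ of dimension~$R = \binom{r+1}{2}$ together with, for each row~$s \in \{1, \dots, r\}$, a finite list of vectors spanning~$E$. Theorem~\ref{thm:flags} is to be read with each oriented flag given by such a list.

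\begin{definition}
A \defn{history} is a sequence~$(\chi_0, \dots, \chi_L)$ of linear functionals on~$E$.
\begin{itemize}
\item The sign of a vector~$f$ at \defn{stage}~$i$ is the sign of~$\chi_j(f)$ for the largest~$j \ge i$ with~$\chi_j(f) \ne 0$. It is zero if there is no such~$j$.
\item The sign of a row at stage~$i$ is the first non-zero sign in its list. It is \defn{read in} a subspace~$Z$ if the vector that carries it and all earlier vectors of the list lie in~$Z$.
\item The history \defn{supplies} a word~$y_1 \cdots y_\ell$ to the sign~$\varepsilon$ if there are stages~$i_1 \le \dots \le i_\ell$ such that the row~$y_a$ has sign~$\varepsilon$ at stage~$i_a$ for all~$a$. It supplies a permutation if it supplies one of its reduced words.
\end{itemize}
The flag system is \defn{obstructed} if some history supplies the longest element to both signs.
\end{definition}

Adding functionals at the beginning of a history does not change the signs at the existing stages. We therefore always build histories backwards.

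\subsection{States}

For a proper subspace~$X$ of~$E$, the \defn{top} of the row~$s$ at~$X$ is the first vector of its list which is not in~$X$. We denote by~$X \cdot s$ the span of~$X$ and this top, and we extend this action to words. The \defn{state} of a reduced word~$u$ is~$X(u) = \{0\} \cdot u$. It has dimension~$|u|$.

\begin{lemma}
\label{lem:flip}
Consider a history whose functionals all vanish on~$X \cdot s$ and are not all zero. We can add at its beginning a functional vanishing on~$X$ so that the row~$s$ has opposite signs at the first two stages.
\end{lemma}

\begin{proof}
The row~$s$ has a non-zero sign at the first stage, as its list spans~$E$. The given functionals vanish on the top~$p$ of~$s$ at~$X$ and on the vectors before it. So for a new functional~$\chi$ that vanishes on~$X$ and not on~$p$, the new sign of~$s$ is that of~$\chi(p)$. This sign can be chosen freely.
\end{proof}

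We call this operation a \defn{flip}. By successive flips, a non-zero history vanishing on~$X \cdot w$ extends to a history vanishing on~$X$ whose new part supplies~$w$ to both signs. The next statement says that any gain over this rate is enough.

\begin{lemma}
\label{lem:gain}
Let~$uy$ be a reduced word and let~$Z \supseteq X(u)$ be a subspace with~$\dim Z < |u| + |y|$. Assume that a history vanishing on~$X(u)$ supplies the permutation~$y$ to both signs, using only signs read in~$Z$. Then the flag system is obstructed.
\end{lemma}

\begin{proof}
Complete~$uy$ to a reduced word~$uyv$ for the longest element. Then~$\dim Z + |v| < R$, so some non-zero functional vanishes on~$Z \cdot v$. By flips, we get a history vanishing on~$Z$ that supplies~$v$ to both signs. Put the given history in front of it. The signs read in~$Z$ are unchanged, so we now supply~$yv$. All the functionals vanish on~$X(u)$, and further flips supply~$u$.
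\end{proof}

\subsection{From sequences to flag systems}

\begin{lemma}
\label{lem:limit}
Every infinite sequence in a finite-dimensional real vector space has a subsequence~$(x_j)$ and a finite list of vectors with the following property. The span of the list contains all~$x_j$, and if a functional~$\varphi$ does not vanish on the list, then for all large~$j$ the sign of~$\varphi(x_j)$ is the first non-zero sign of~$\varphi$ on the list.
\end{lemma}

\begin{proof}
If infinitely many terms are zero, take the empty list. Otherwise, pass to a subsequence such that~$x_j / \|x_j\|$ converges to some~$f$. Start the list with~$f$, and continue it with lifts of the list given by induction in the quotient by~$f$.
\end{proof}

These lists need not span the ambient space. We arrange that they do by contracting a well-chosen word. We use Rado's theorem~\cite{Rado}: one can pick linearly independent vectors, one in each of finitely many subspaces, if and only if any~$j$ of these subspaces span a space of dimension at least~$j$.

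\begin{proposition}
\label{prop:reduction}
Assume that every flag system of rank~$r$ is obstructed. Let~$R = \binom{r+1}{2}$ and~$n_0 = r + 6R(r-1)$. Then for~$W$ and~$Q$ as in Theorem~\ref{thm:main}, every sequence~$(\gamma_j)$ has an overlap.
\end{proposition}

\begin{proof}
Assume that there is no overlap. We read sets of positions from right to left. Label the generators of the parabolic subgroup by~$1, \dots, n_0$, let~$J = \{1, \dots, r\}$, and let~$w_J$ be a reduced word for the longest element generated by~$J$.

\smallskip
\emph{A word with many braid moves.}
There is a word~$v = v_1 \cdots v_\ell$ such that~$w_J v$ is a reduced word for~$\wo$ and~$v$ contains~$R$ disjoint factors~$t\,t'\,t$ for each of the~$2(r-1)$ ordered pairs~$(t,t')$ of adjacent rows of~$J$. Indeed, after~$w_J$, take the next three untouched entries. They are increasing and larger than all entries on their left. Move them leftwards, in order, to the three positions affected by~$t$ and~$t'$, and apply~$t\,t'\,t$. All letters used are ascents. There are enough entries to do this~$2R(r-1)$ times, and we then complete the word to~$\wo$. Note that~$\ell = N - R$.

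\smallskip
\emph{Dimension bounds.}
For each~$s \in S$, apply Lemma~\ref{lem:limit} to the vectors at the positions of the letter~$s$, and keep only the resulting subsequence. Let~$V_s$ be the span of its list, and let~$V_I = \sum_{s \in I} V_s$ for~$I \subseteq S$. Write~$|z|_I$ for the number of letters of a word~$z$ that lie in~$I$. Every reduced word~$z$ for~$\wo$ occurs among the kept positions and indexes a basis, so~$\dim V_I \ge |z|_I$. Hence~$\dim V_I \ge |v|_I$, and we claim that
\[
\dim V_I \ge |v|_I + R \qquad\text{whenever } I \cap J \ne \varnothing.
\]
If~$J \subseteq I$, take~$z = w_J v$. Otherwise there are adjacent rows~$t, t' \in J$ with~$t \notin I$ and~$t' \in I$, and we obtain~$z$ from~$w_J v$ by replacing~$R$ factors~$t\,t'\,t$ of~$v$ by~$t'\,t\,t'$.

\smallskip
\emph{Contraction.}
Fix~$s \in J$. By Rado's theorem, the determinant does not vanish identically on~$V_{v_1} \times \dots \times V_{v_\ell} \times V_s^R$. Fixing the last~$R$ arguments suitably gives a non-zero multilinear form on~$V_{v_1} \times \dots \times V_{v_\ell}$. By Lemma~\ref{lem:limit}, a proper subspace of~$V_t$ contains only finitely many of the kept vectors of the letter~$t$. We can thus choose kept vectors~$x_\ell, \dots, x_1$ of the letters~$v_\ell, \dots, v_1$, one after the other and at increasing positions, such that none of these~$r$ forms vanishes at~$(x_1, \dots, x_\ell)$. Then~$E = \R^N / \langle x_1, \dots, x_\ell \rangle$ has dimension~$R$, and each~$V_s$ with~$s \in J$ maps onto~$E$. The images of the lists form a flag system of rank~$r$.

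\smallskip
\emph{The overlap.}
Take a history~$(\chi_0, \dots, \chi_L)$ that supplies a reduced word for the longest element of type~$A_r$ to each sign. We construct functionals~$\varphi_L = \chi_L$ and~$\varphi_i = \varphi_{i+1} + \epsilon_i \chi_i$ on~$E$, for~$i = L-1, \dots, 0$, and we select positions along the way. We take~$\epsilon_i > 0$ so small that~$\varphi_i$ has the same sign as~$\varphi_{i+1}$ on each list vector and each previously selected vector where~$\varphi_{i+1}$ is non-zero. Then~$\varphi_i$ has on each list vector its sign at stage~$i$. By Lemma~\ref{lem:limit}, if a row has a non-zero sign at stage~$i$, then~$\varphi_i$ has this sign on all late enough kept vectors of that row. So once~$\varphi_i$ is defined, we can select positions for the letters supplied at stage~$i$. We select them beyond the positions of the~$x_a$ and all previously selected positions, in reverse order, and so that~$\varphi_i$ has the required signs.

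Read from right to left, the positions selected for each sign, followed by those of~$x_1, \dots, x_\ell$, form a sorting set. The functional~$\varphi_0$ is non-zero, non-negative on one of these sets and non-positive on the other. This is an overlap.
\end{proof}

\section{Two ways to gain a letter}

\subsection{Splittings}

For a set~$T$ of vectors and a subspace~$X$, let~$\rk(T \mid X)$ be the dimension of the span of~$T$ modulo~$X$. A \defn{window} is an interval of~$6^{24}$ positions, cut into~$6^{23}$ consecutive blocks of six positions. We set~$D = \binom{6^{24}}{2} + 1$, so that every reduced word in the rows of a window has length less than~$D$.

\begin{definition}
\label{def:splitting}
Let~$u$ be a reduced word with state~$X$. A \defn{splitting} of~$u$ consists of a window on which the entries of~$u$ are increasing, a partition of its rows into \defn{classes}, and an initial segment~$S_s$ of the list of each of its rows~$s$, with the following properties. Here~$T_i$ is the union of the segments~$S_s$ of the $i$th class.
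\begin{enumerate}[(a)]
\item $\rk(S_s \mid X) \ge D$ for all~$s$.
\item $\rk(\bigcup_i T_i \mid X) = \sum_i \rk(T_i \mid X)$.
\item At least half of the blocks contain two adjacent rows of distinct classes.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:splitting}
If some reduced word has a splitting, then the flag system is obstructed.
\end{proposition}

\begin{proof}
Let~$m = 6^{23}$, and consider the scaffold~$w$ on the window with~$q = 6$ and~$\Lambda = 24$, with the following gadgets. In each block given by~(c), fix adjacent rows~$s, s+1$ of distinct classes, and use the word~$(s, s+1)$ for all~$24$ gadgets of this block. The other gadgets are empty. There are at least~$12m$ non-empty gadgets.

Let~$Y_i$ be the span of~$T_i$ in~$E/X$. By~(b), the sum of the~$Y_i$ is direct. Let~$w'$ be a prefix of~$w$. Since~$|w'| < D$, condition~(a) shows that the top of each row~$s$ of the window at~$X \cdot w'$ lies in~$S_s$. By induction, $(X \cdot w')/X$ is the direct sum of its intersections with the~$Y_i$.

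Choose a functional that vanishes on~$X \cdot w$ and on none of the tops at~$X \cdot w$ of the~$6m-1$ rows of the window. Let~$Z$ be spanned by~$X \cdot w$ and these tops, so that
\[
\dim Z \le |u| + |w| + 6m - 1.
\]
Starting from this functional, perform the flips for the letters of~$w$, from last to first. By the direct sum decomposition, we can choose the functional of each flip to vanish on the spaces~$Y_i$ of all classes other than that of the flipped row. The resulting history vanishes on~$X$. At each stage, the sign of a row~$s$ of the window is carried by its final top or by an earlier vector of its list. It is thus read in~$Z$ and carried by a vector of~$S_s$. In particular, a flip does not change the signs of the rows of the other classes.

Now pick independent uniform signs~$\varepsilon_i$, and multiply the restriction to~$Y_i$ of every functional of the history by~$\varepsilon_i$. This multiplies the signs of the rows of the $i$th class by~$\varepsilon_i$ at all stages, and preserves the properties above. Along the three stages of a gadget~$(s, s+1)$, the signs of the rows~$s$ and~$s+1$ have the form
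\[
(\sigma, \sigma'), \qquad (-\sigma, \sigma'), \qquad (-\sigma, -\sigma').
\]
With probability~$1/2$ we have~$\sigma = \sigma'$. In that case, the first stage supplies the word~$(s, s+1, s)$ to one sign and the last stage supplies it to the other.

For some choice of the~$\varepsilon_i$, this happens in at least~$6m$ gadgets. Let~$y$ be obtained from~$w$ by replacing these gadgets by~$(s, s+1, s)$. The word~$y$ is reduced by Lemma~\ref{lem:scaffold}, and so is~$uy$ since the window is increasing. The history supplies~$y$ to both signs, and~$|u| + |y| \ge |u| + |w| + 6m > \dim Z$. We conclude by Lemma~\ref{lem:gain}.
\end{proof}

\subsection{Bottlenecks}

\begin{definition}
\label{def:bottleneck}
A \defn{bottleneck} of a reduced word~$u$ is a set of three pairwise non-adjacent ascents~$s_1, s_2, s_3$ of~$u$ such that~$X(u s_1) = X(u s_2) = X(u s_3)$.
\end{definition}

\begin{proposition}
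\label{prop:bottleneck}
Consider a flag system of rank~$r = q^{q+1} - 1$. Assume that for every reduced word~$u$ and every interval of~$q$ positions on which its entries are increasing, there is a reduced word~$g$ in the rows of this interval such that~$ug$ has a bottleneck among these rows. Then the flag system is obstructed.
\end{proposition}

\begin{proof}
We build a scaffold~$w$ on all~$q^{q+1}$ positions, with~$\Lambda = q+1$, choosing its gadgets from left to right. When a gadget is to be chosen, its block is increasing. The hypothesis provides a word~$g$ and a bottleneck~$\{s_1, s_2, s_3\}$, and we take the gadget~$g s_1$. Note that~$g s_i s_j$ is reduced for all~$i \ne j$. By Lemma~\ref{lem:scaffold}, $w$ is not of maximal length, so~$X(w) \ne E$.

Choose a functional that vanishes on~$X(w)$ and on none of the~$r$ tops at~$X(w)$. Let~$Z$ be spanned by~$X(w)$ and these tops, so that~$\dim Z \le |w| + r$. We extend this functional to a history by treating the letters of~$w$ from last to first. At every stage, the signs of all rows will be non-zero and read in~$Z$.

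For the last letter~$s_1$ of a gadget we proceed as follows, and for all other letters we perform a flip. Let~$X$ be the state just before~$s_1$. The tops of~$s_1, s_2, s_3$ at~$X$ span the same line modulo~$X$, and the functionals chosen so far vanish on~$X$ and on this line. Add a functional~$\chi$ vanishing on~$X$ but not on this line. The new signs of the three rows are those of~$\chi$ on their tops. Replacing~$\chi$ by~$-\chi$ if necessary, two of them, say~$s_i$ and~$s_j$, have opposite signs at the first two stages. As~$s_i$ and~$s_j$ commute, these two stages supply the permutation~$s_i s_j$ to both signs.

Let~$y$ be obtained from~$w$ by replacing each gadget~$g s_1$ by the corresponding word~$g s_i s_j$. It is reduced by Lemma~\ref{lem:scaffold}, the history supplies it to both signs, and
\[
|y| = |w| + (q+1) \, q^q > |w| + r \ge \dim Z.
\]
We conclude by Lemma~\ref{lem:gain}, with~$u$ the empty word.
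\end{proof}

\section{Bottlenecks or splittings}

\subsection{A dichotomy for matroids}

States, splittings and bottlenecks only depend on the matroid of the list vectors. It is convenient to work first with infinitely many rows. Consider a finitary matroid on~$\Z \times \N$ in which each \defn{list}~$\{s\} \times \N$ is independent. We write~$\cl$ for its closure and~$\rk(A \mid B)$ for the rank of~$A$ after contracting~$B$. Tops and states are defined as before, with flats instead of subspaces, starting from~$\cl(\varnothing)$. Words are now words in the rows~$s \in \Z$, acting on permutations of~$\Z$. Definitions~\ref{def:splitting} and~\ref{def:bottleneck} make sense unchanged.

\begin{proposition}
\label{prop:matroid}
For any such matroid, some reduced word has a bottleneck or a splitting.
\end{proposition}

We need a way to advance along prescribed lists while keeping the word reduced. A \defn{left pass to the row~$x$} is a word~$(a, a+1, \dots, x)$, where~$a \le x$ lies to the left of all positions moved so far. It carries an entry that is smaller than all entries on its right to the position~$x+1$. Appending it thus keeps a word reduced. \defn{Right passes} are defined symmetrically.

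If a word contains the letter~$s$ at least~$k$ times, its state contains the first~$k$ elements of the list of~$s$. Hence, for any finite subset~$G$ of the lists of the rows~$\le x$, we can make the state contain~$G$ by appending enough left passes to the row~$x$.

Let~$L_x$ be the closure of the lists of the rows~$\le x$, and~$R_x$ that of the lists of the rows~$\ge x$. A row~$t$ is \defn{left-free} if its list has infinite rank modulo~$L_{t-2}$, and \defn{right-free} if it has infinite rank modulo~$R_{t+2}$.

\begin{lemma}
\label{lem:notfree}
If some row is neither left-free nor right-free, then some reduced word has a bottleneck.
\end{lemma}

\begin{proof}
Let~$t$ be such a row. There is a finite initial segment~$G$ of its list such that the whole list lies both in~$\cl(G \cup L_{t-2})$ and in~$\cl(G \cup R_{t+2})$. Perform left passes to the row~$t$ until the state contains~$G$, and then one left pass to the row~$t-1$. Now~$t$ is an ascent. Let~$X$ be the current state and~$p$ the top of~$t$ at~$X$. Then~$p \in \cl(X \cup L_{t-2})$ and~$p \in \cl(X \cup R_{t+2})$.

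Since the matroid is finitary, enough left passes to the row~$t-2$ would bring~$p$ into the state. Follow them, but stop just before the first letter~$s_1$ that would do so. The state~$X'$ reached satisfies~$p \notin X'$ and, by the exchange property, $X' \cdot s_1 = \cl(X' \cup p)$. Similarly, follow right passes to the row~$t+2$, and stop just before the first letter~$s_3$ that would bring~$p$ into the state. The state~$X''$ reached satisfies~$p \notin X''$ and~$X'' \cdot s_3 = \cl(X'' \cup p)$.

As~$p \notin X''$, the tops of~$t$ and of~$s_1$ are the same at~$X''$ as at~$X'$. Therefore
\[
X'' \cdot s_1 = X'' \cdot t = X'' \cdot s_3 = \cl(X'' \cup p).
\]
We have~$s_1 \le t-2$ and~$s_3 \ge t+2$. The last left passes only moved positions~$\le t-1$, and the right passes only moved positions~$\ge t+2$. So~$s_1$, $t$ and~$s_3$ are all ascents, and form a bottleneck.
\end{proof}

\begin{lemma}
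\label{lem:free}
If every row is left-free or right-free, then some reduced word has a splitting.
\end{lemma}

\begin{proof}
Fix a window, with first position~$x_0$ and set of rows~$J$. Each block has five rows. Up to exchanging left and right, the middle row is left-free in at least half of the blocks. Let~$t_1 < \dots < t_\mu$ be these middle rows. Let~$K_i = L_{t_i-2}$ for~$i \le \mu$, and let~$K_{\mu+1}$ be the whole ground set, so that~$K_1 \subseteq \dots \subseteq K_{\mu+1}$.

Define the class of~$s \in J$ as the least~$i$ such that the list of~$s$ has finite rank modulo~$K_i$. The class of~$t_i-2$ is at most~$i$, while the class of~$t_i$ is greater than~$i$. This gives condition~(c) of Definition~\ref{def:splitting}.

Let~$x \in J$, and let~$G$ be a finite subset of the lists of the rows~$\le x$. To \defn{pump~$G$ up to~$x$} means to append left passes to the row~$x$ until the state contains~$G$, followed by one left pass to each of the rows~$x, x-1, \dots, x_0-1$ in this order. Pumping only uses rows~$\le x$. It preserves the property that each entry in a position~$\ge x_0$ is smaller than all entries on its right. So the window is increasing after any sequence of pumps.

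Choose a finite subset~$G_0$ of the lists of~$J$ such that the list of each row of class~$i$ lies in~$\cl(G_0 \cup K_i)$, for all~$i$. First pump~$G_0$ up to the last row of~$J$. Then, for~$i = \mu+1, \mu, \dots, 2$ in this order, do the following. Let~$X$ be the current state. It has finite rank, so the lists of class~$i$ have infinite rank modulo~$X \cup K_{i-1}$. For each row~$s$ of class~$i$, choose a finite initial segment~$S_s$ with~$\rk(S_s \mid X \cup K_{i-1}) \ge D$, and let~$T_i$ be the union of these segments. Choose a finite subset~$G$ of the lists of the rows~$\le t_{i-1}-2$ such that
\[
\rk(T_i \mid X \cup G) = \rk(T_i \mid X \cup K_{i-1}),
\]
and pump~$G$ up to~$t_{i-1}-2$.

Let~$X^*$ be the final state. The pump of step~$i$ and all later ones only use rows~$\le t_{i-1}-2$. With~$X$ and~$G$ as in step~$i$, we thus have~$X \cup G \subseteq X^* \subseteq \cl(X \cup K_{i-1})$. It follows that~$\rk(S_s \mid X^*) \ge D$ for the rows of class~$i$, and that
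\[
\rk(T_i \mid X^*) = \rk(T_i \mid X^* \cup K_{i-1}).
\]
For the rows of class~$1$, choose any finite initial segments of rank at least~$D$ modulo~$X^*$. Then condition~(a) holds. Since~$G_0 \subseteq X^*$, the sets~$T_1, \dots, T_{i-1}$ lie in~$\cl(X^* \cup K_{i-1})$. The last equality therefore gives~$\rk(T_i \mid X^* \cup T_1 \cup \dots \cup T_{i-1}) = \rk(T_i \mid X^*)$ for all~$i$. Summing over~$i$ gives condition~(b).
\end{proof}

Lemmas~\ref{lem:notfree} and~\ref{lem:free} prove Proposition~\ref{prop:matroid}. We now return to flag systems.

\begin{corollary}
\label{coro:dichotomy}
There is an integer~$q$ with the following property. In any flag system, for every reduced word~$u$ and every interval of~$q$ positions on which its entries are increasing, there is a reduced word~$g$ in the rows of this interval such that~$ug$ has a bottleneck among these rows, or has a splitting.
\end{corollary}

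\begin{proof}
Otherwise, take a counterexample for each~$q$, and number its rows so that the interval is centered at~$0$. From each list, delete the vectors that lie in the span of~$X(u)$ and of their predecessors. This changes no top at any subspace containing~$X(u)$. The remaining list is independent modulo~$X(u)$. Its length is at least~$\binom{q}{2}$, because~$u$ followed by the longest element of the interval is reduced.

Modulo~$X(u)$, these lists define matroids on finite subsets of~$\Z \times \N$ that exhaust~$\Z \times \N$ as~$q$ grows. A finite set carries finitely many matroids. So by a diagonal argument, there is a subsequence along which the restriction to each finite set is eventually constant. The limit is a finitary matroid with independent lists.

By Proposition~\ref{prop:matroid}, some reduced word~$g$ has a bottleneck or a splitting in the limit. This fact involves finitely many rows and the ranks of subsets of a finite set. It thus holds for~$ug$ in the counterexamples with large~$q$ in the subsequence, a contradiction.
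\end{proof}

\subsection{Proofs of the main results}
\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
Take~$q$ as in Corollary~\ref{coro:dichotomy}, and consider a flag system of rank~$r = q^{q+1}-1$. If some reduced word has a splitting, the system is obstructed by Proposition~\ref{prop:splitting}. Otherwise, Corollary~\ref{coro:dichotomy} gives the hypothesis of Proposition~\ref{prop:bottleneck}, and the system is again obstructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:flags} and Proposition~\ref{prop:reduction}, every sequence has an overlap. By Lemma~\ref{lem:tower}, there is no tower.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:curves}]
Apply Theorem~\ref{thm:main} to the word~$ccc\cdots$, giving the vector~$\gamma_s(i)$ to the letter~$s$ in the $i$th copy of~$c$. The two sorting sets of the overlap meet at most~$2N$ copies of~$c$. Let~$t_1 < \dots < t_{2N}$ be integers that include the indices of these copies, and apply Lemma~\ref{lem:gale}.
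\end{proof}

\section*{Concluding remarks and further directions}

\para{Individual complexes}
We believe that Theorem~\ref{thm:main} reflects a finite obstruction.

\begin{conjecture}
For~$r$ and~$k$ large enough, $\Delta_{2k+r+1,k}$ has no fan realization.
\end{conjecture}

Given a fan for each~$k$, Ramsey's theorem and compactness produce an infinite sequence without overlap over a non-Archimedean ordered field. Our proof of Proposition~\ref{prop:reduction} does not apply to it. It uses the fact that every small perturbation of a functional is eventually visible along the sequence, which may fail over such a field. Sections~3 and~4 concern only flags, so the conjecture would follow from an extension of Proposition~\ref{prop:reduction} to these sequences.

\para{The first rank without a tower}
Towers exist in type~$A_3$~\cite{BCL}, and the rigidity constructions studied in~\cite{CS} fail from type~$A_5$ on. It would be interesting to know whether~$A_5$ is already the first type~$A$ group with no tower, and what happens in the exceptional types.

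\end{document}
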